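\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Thin surface subgroups from $2n$ reflections]{Thin surface subgroups of non-uniform arithmetic hyperbolic lattices from $2n$ explicit reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edelman-Mu\~noz and Zshornack proved that every non-uniform arithmetic lattice in $\SO^+(n,1)$, $n\ge4$, contains a thin surface subgroup. We give a short elementary proof, valid for all $n\ge 3$. For each commensurability class we write down $2n$ integral reflections, and we check directly that they generate a Zariski-dense copy of the right-angled $2n$-gon group.
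\end{abstract}

\maketitle

\section{Introduction}

A \emph{surface group} is the fundamental group of a closed orientable surface of genus at least $2$. A subgroup of a lattice $\Gamma<\SO^+(n,1)$ is \emph{thin} if it has infinite index in $\Gamma$ and its Zariski closure contains $\SO^+(n,1)$. We give a new proof of the following theorem.

\begin{theorem}\label{main}
Let $n\geq 3$. Every non-uniform arithmetic lattice in $\SO^+(n,1)$ contains a thin surface subgroup.
\end{theorem}

\subsection*{Previous results}
The case $n=3$ follows from work of Cooper, Long and Reid \cite{CLR}. Douba \cite{Douba} used reflection groups to exhibit, in each dimension, a non-uniform arithmetic lattice with a thin surface subgroup. The full statement for $n\ge4$ is the main theorem of Edelman-Mu\~noz and Zshornack \cite[Theorem~1]{EMZ}. Surface subgroups of uniform lattices were constructed by Kahn and Markovi\'c \cite{KM} for $n=3$, by Hamenst\"adt \cite{Ham} for odd $n$, and by Kahn and Rao \cite{KR} for even $n$.

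To our knowledge, \cite{EMZ} contains the only earlier proof of the full statement. It finds a cusped totally geodesic $3$-orbifold, using a computation of Hasse--Minkowski invariants. It then applies Agol's virtual fibering theorem and covering theorems of McReynolds, Reid and Stover. The double of the fiber is mapped into the lattice through a graph of groups. Injectivity is proved with quasi-geodesics, and Zariski density by an induction on dimension that uses a theorem of Chen and Greenberg.

\subsection*{What is new}
We replace all of these steps by one explicit list of vectors. Call two indices $i,j\in\Z/2n\Z$ \emph{adjacent} if $i-j=\pm1$, and \emph{distant} if they are neither equal nor adjacent. The right-angled $2n$-gon group is
\[
W=\langle\, s_1,\dots,s_{2n}\mid s_i^2=1,\ \ s_is_j=s_js_i \text{ for } i,j \text{ adjacent}\,\rangle .
\]
Let $q$ be a quadratic form of signature $(n,1)$ on $\R^{n+1}$. We write $\SO^+(q)$ for the identity component of its real orthogonal group. We write $\Or^+(q,\Z)$ for the group of integer matrices preserving $q$ and each component of the cone $\{q<0\}$, and $\SO^+(q,\Z)$ for its subgroup of determinant $1$.

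\begin{theorem}\label{refl}
Let $n\ge3$, let $a_1,\dots,a_{n-2}$ be positive integers, and let
\begin{equation}\label{form}
q=y^2-2xz+\frac{w_1^2}{a_1}+\dots+\frac{w_{n-2}^2}{a_{n-2}} .
\end{equation}
The reflections in the vectors \eqref{chain} and \eqref{walls} below define an injective homomorphism $\rho\colon W\to\Or^+(q,\Z)$. The Zariski closure of $\rho(W)$ contains $\SO^+(q)$.
\end{theorem}

The forms \eqref{form} account for every commensurability class of non-uniform arithmetic lattices, so Theorem~\ref{main} follows quickly (Section~\ref{deduce}). The argument also shows that each class contains a lattice with a thin surface subgroup of genus $n-1$.

Like \cite{EMZ}, we start from the standard description of these lattices by rational quadratic forms. Beyond this we quote only textbook facts: Poincar\'e's polygon theorem in the hyperbolic plane, the existence of $\Z^{n-1}$ in a cusp group, and the fact that an infinite real algebraic group has positive dimension. We do not treat the separability results that are also proved in \cite{EMZ}.

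\subsection*{Sources of ideas}
The use of right-angled polygon groups for this problem, realized by a chain of spheres between two parallel hyperplanes, is due to Douba \cite{Douba}. The idea of gaining one new direction at each of several cusps is from \cite{EMZ}. Our injectivity argument is a special case of the classical one of Tits and Vinberg \cite{Vin}, and our density argument follows Benoist and de la Harpe \cite{BH}. Both are short in this setting, and we give them in full.

\section{The vectors}

Fix $q$ as in \eqref{form}, and let $\ip{\cdot}{\cdot}$ be the symmetric bilinear form with $\ip vv=q(v)$. The space $V=\R^{n+1}$ is the orthogonal sum of $\R^3$, on which
\[
\ip{(x,y,z)}{(x',y',z')}=yy'-xz'-x'z,
\]
and $\R^{n-2}$, whose standard basis $e_1,\dots,e_{n-2}$ is orthogonal with $q(e_k)=1/a_k$.

Put $m=2n-3$ and $u_t=(1,\,t,\,\lfloor t^2/2\rfloor)\in\Z^3$. For $1\le t\le m$ define
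\begin{equation}\label{chain}
v_t=\begin{cases}u_t& t\text{ odd},\\ u_t+e_{t/2}& t\text{ even}.\end{cases}
\end{equation}
The last three vectors are
\begin{equation}\label{walls}
v_{2n-2}=(0,1,m),\qquad v_{2n-1}=(0,0,1)-e_1,\qquad v_{2n}=(0,-1,-1).
\end{equation}
We also use the base point $o=(1,2,3)$, which has $q(o)=-2$.

\begin{lemma}\label{vectors}
The vectors $v_1,\dots,v_{2n}\in\Z^{n+1}$ have the following properties.
\begin{enumerate}
\item[(a)] $0<q(v_i)\le1$, and $\ip{\xi}{v_i}/q(v_i)\in\Z$ for all $\xi\in\Z^{n+1}$.
\item[(b)] $\ip{v_i}{v_j}=0$ if $i,j$ are adjacent, and $\ip{v_i}{v_j}\le-1$ if $i,j$ are distant.
\item[(c)] $\ip{o}{v_i}<0$ for all $i$.
\item[(d)] The $v_i$ span $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon_t\in\{0,1\}$ be the residue of $t$ modulo $2$. Since $\lfloor t^2/2\rfloor=(t^2-\varepsilon_t)/2$, we have
\begin{equation}\label{key}
\ip{u_s}{u_t}=\tfrac12\bigl(\varepsilon_s+\varepsilon_t-(s-t)^2\bigr).
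\end{equation}
In particular $q(u_t)=\varepsilon_t$.

(a) Each $v_i$ is of one of two kinds. In the first, $v_i\in\Z^3$ and $q(v_i)=1$, and then $\ip{\xi}{v_i}\in\Z$. In the second, $v_i=p\pm e_k$ with $p\in\Z^3$ and $q(p)=0$. Then $q(v_i)=1/a_k$ and $\ip{\xi}{v_i}\in\frac1{a_k}\Z$.

(b) For $1\le s<t\le m$ we have $\ip{v_s}{v_t}=\ip{u_s}{u_t}$. By \eqref{key}, this is $0$ if $t-s=1$, and at most $\frac12(2-4)=-1$ if $t-s\geq2$. The remaining products are as follows, where $1\le t\le m$ and $\delta$ is the Kronecker symbol:
\begin{align*}
\ip{v_t}{v_{2n-2}}&=t-m, & \ip{v_t}{v_{2n-1}}&=-1-\delta_{t,2}/a_1, & \ip{v_t}{v_{2n}}&=1-t,\\
\ip{v_{2n-2}}{v_{2n-1}}&=0, & \ip{v_{2n-1}}{v_{2n}}&=0, & \ip{v_{2n-2}}{v_{2n}}&=-1 .
\end{align*}

(c) Since $o=u_2+(0,0,1)$, formula \eqref{key} gives $\ip{o}{v_t}=\ip{u_2}{u_t}-1\le-1$ for $1\le t\le m$. The products of $o$ with the vectors \eqref{walls} are $2-m$, $-1$ and $-1$, and $m\ge3$.

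(d) The vectors $v_1=(1,1,0)$, $v_{2n-2}$ and $v_{2n}$ span $\R^3$, because $m\ne1$. The span therefore also contains $e_k=v_{2k}-u_{2k}$ for $1\le k\le n-2$.
\end{proof}

\begin{remark}
The following picture explains the formulas but is not used in the proof. View the sphere at infinity, minus the point $(0,0,1)$, as Euclidean space with coordinates $(y,w)$ and squared norm $y^2+\sum w_k^2/a_k$. The vectors $v_1,v_3,\dots,v_m$ give a row of unit spheres centered at the points $1,3,\dots,m$ of the $y$-axis. Consecutive spheres touch at the points $y=2k$. The vector $v_{2k}$ gives a sphere tangent to the axis at that point, and hence orthogonal to both neighbors. Its center is displaced in the new direction $e_k$. The hyperplanes $y=m$, $w_1=-a_1$ and $y=1$ close the chain.

The construction works for every $q$ because $u_{2k}$ is a null vector orthogonal to $e_k$. Adding it to $e_k$ moves the mirror without changing the length of its normal vector, so the reflection stays integral whatever $a_k$ is.
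\end{remark}

\section{Proof of Theorem~\ref{refl}}

Let $C$ be the component of $\{q<0\}$ containing $o$, and let
\[
r_i(\xi)=\xi-2\,\frac{\ip{\xi}{v_i}}{q(v_i)}\,v_i
\]
be the reflection in $v_i$. It preserves $C$ because $q(v_i)>0$, and it is an integer matrix by Lemma~\ref{vectors}(a). By (b), reflections with adjacent indices commute. So $s_i\mapsto r_i$ defines a homomorphism $\rho\colon W\to\Or^+(q,\Z)$.

\subsection*{Injectivity}
Let $H_i=\{\xi\in C:\ip{\xi}{v_i}>0\}$. By (c), we have $o\notin H_i$ and $r_io\in H_i$. Moreover,
\begin{equation}\label{pp}
r_jH_i=H_i\quad\text{if $i,j$ are adjacent},\qquad\quad r_iH_j\subset H_i\quad\text{if $i,j$ are distant}.
\end{equation}
The first statement holds because $r_jv_i=v_i$. For the second, put $v=v_i+v_j$. By (a) and (b), $q(v)\le1+1-2=0$. By (c), $\ip ov<0$, so $v\neq0$. The orthogonal complement of any $\xi\in C$ is positive definite, so it does not contain $v$. Since $C$ is connected, it follows that $\ip{\xi}{v}<0$ for all $\xi\in C$. Thus $\xi\in H_j$ implies $\ip{\xi}{v_i}<0$, which means $r_i\xi\in H_i$.

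We claim that if $g\in W$ has a shortest word beginning with $s_i$, then $\rho(g)o\in H_i$. We use induction on the length. The case of length one was noted above. Otherwise write the shortest word as $s_is_jh$, where necessarily $j\neq i$.
\begin{itemize}
\item Suppose $i,j$ are distant. By induction $\rho(s_jh)o\in H_j$, so $\rho(g)o\in r_iH_j\subset H_i$ by \eqref{pp}.
\item Suppose $i,j$ are adjacent. Then $s_js_ih$ is also a shortest word for $g$, so $s_ih$ is a shortest word. By induction $\rho(s_ih)o\in H_i$, so $\rho(g)o\in r_jH_i=H_i$ by \eqref{pp}.
\end{itemize}
This proves the claim. Hence $\rho(g)o\ne o$ for every $g\neq1$, and $\rho$ is injective.

\subsection*{Zariski density}
Let $G$ be the Zariski closure of $\rho(W)$ in $\GL(V)$, and let $\mathfrak g\subset\mathfrak{so}(q)$ be its Lie algebra. Identify $\bigwedge^2V$ with $\mathfrak{so}(q)$ in the usual way, by
\[
(u\wedge v)(\xi)=\ip{\xi}{v}u-\ip{\xi}{u}v .
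\]
Then $g(u\wedge v)g^{-1}=gu\wedge gv$ for $g\in G$. By (d), the elements $v_i\wedge v_j$ with $i\neq j$ span $\mathfrak{so}(q)$. We show that they all lie in $\mathfrak g$.

Suppose $i,j$ are distant. Killing the other generators maps $\langle s_i,s_j\rangle$ onto the infinite dihedral group. Since $\rho$ is injective, $r_i$ and $r_j$ generate an infinite group. This group fixes pointwise the subspace $F=v_i^\perp\cap v_j^\perp$, which has codimension two. The pointwise stabilizer of $F$ in $G$ is therefore an infinite real algebraic group, so there is a nonzero $X\in\mathfrak g$ vanishing on $F$. Any $Y\in\mathfrak{so}(q)$ vanishing on $F$ is determined by the alternating form $\ip{Y\xi}{\eta}$ on the plane $V/F$, so such $Y$ are unique up to scale. As $v_i\wedge v_j$ vanishes on $F$, it is a multiple of $X$ and lies in $\mathfrak g$.

Now suppose $j=i+1$. Since $2n\geq6$, the index $k=i+3$ is distant from both $i$ and $j$. By (b), $r_jv_i=v_i$ and $r_jv_k=v_k+cv_j$ with $c\ne0$. We know that $v_i\wedge v_k\in\mathfrak g$, so
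\[
c\,v_i\wedge v_j=r_j(v_i\wedge v_k)r_j^{-1}-v_i\wedge v_k\in\mathfrak g .
\]
Thus $\mathfrak g=\mathfrak{so}(q)$, and $G$ contains $\SO^+(q)$. \qed

\section{Proof of Theorem~\ref{main}}\label{deduce}

We use the following standard consequence of the classification of arithmetic groups and Godement's compactness criterion. See \cite{LM} and \cite[\S6.4]{Morris}, and \cite{MR} for $n=3$.

\begin{quote}
\emph{Let $\Gamma<\SO^+(n,1)$, $n\geq3$, be a non-uniform arithmetic lattice. There is a rational quadratic form $q$ of signature $(n,1)$, isotropic over $\Q$, such that a real change of basis identifies $\SO^+(n,1)$ with $\SO^+(q)$ and $\Gamma$ with a group commensurable with $\SO^+(q,\Z)$.}
\end{quote}

This conclusion is unaffected by a rational change of basis, or by multiplying $q$ by a positive rational number. Since $q$ is isotropic, we can split off a hyperbolic plane and diagonalize its complement:
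\[
q=-2xz+b_0y^2+b_1w_1^2+\dots+b_{n-2}w_{n-2}^2,\qquad b_k\in\Q_{>0}.
\]
Dividing by $b_0$ and rescaling $x$, we may assume $b_0=1$. If $b_k=c/d$ with $c,d$ positive integers, then $b_kw_k^2=(cw_k)^2/(cd)$. So we may assume that $q$ has the form \eqref{form}. Let $\rho$ be as in Theorem~\ref{refl}.

By Poincar\'e's polygon theorem, $W$ is the reflection group of a compact right-angled $2n$-gon in the hyperbolic plane. Let $W_0$ be the kernel of the map $W\to(\Z/2\Z)^2$ that sends $s_i$ to $(1,0)$ for odd $i$ and to $(0,1)$ for even $i$. It consists of words of even length. It is torsion-free, because every nontrivial torsion element of $W$ is conjugate to some $s_i$ or $s_is_{i+1}$. So $W_0$ is the fundamental group of a closed orientable surface tiled by four copies of the polygon. This surface has Euler characteristic $2n-4n+4$, and hence genus $n-1\geq2$. Also $\rho(W_0)\subset\SO^+(q,\Z)$.

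Put $S=\rho(W_0)\cap\Gamma$. By commensurability, $S$ has finite index in $\rho(W_0)\cong W_0$, so $S$ is a surface group. The Zariski closure of $S$ has finite index in that of $\rho(W)$, so it also contains the connected group $\SO^+(q)$. Finally, $\Gamma$ has a cusp, so every finite-index subgroup of $\Gamma$ contains $\Z^{n-1}$, and hence $\Z^2$. A surface group contains no $\Z^2$. Therefore $S$ has infinite index in $\Gamma$, and $S$ is thin. \qed

\medskip
For $\Gamma=\SO^+(q,\Z)$ with $q$ as in \eqref{form}, we have $S=\rho(W_0)$. This gives the subgroup of genus $n-1$ mentioned in the introduction.

\end{document}
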